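\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\Pp}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The threshold for two-point concentration of the maximum induced tree in the binomial random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We prove that, for $p=o(1)$ with $np$ bounded away from $0$, the maximum size of an induced tree in $G(n,p)$ is concentrated in 2 consecutive points if and only if $p\gg(\ln n/n)^{2/3}$. At this threshold and below it, down to $p=n^{-3/4+\varepsilon}$, the maximum is asymptotically the integer part of a normal random variable with an explicit variance. In the uniform random graph $G(n,m)$, the 2-point concentration persists down to $m=n^{5/4+\varepsilon}$.

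\vspace{1cm}

\section{Introduction}

For constant $p$, the independence number of the binomial random graph $G(n,p)$ takes one of 2 consecutive values a.a.s. (with probability tending to 1), see~\cite{BE,Matula}. Bohman and Hofstad~\cite{BH1,BH2} extended this result down to $p\gg(\ln n/n)^{2/3}$, which is the right order. For the uniform random graph $G(n,m)$, they extended it down to $m>n^{5/4+\varepsilon}$. For which $p$ does the 2-point concentration hold for $T(G(n,p))$, where $T(G)$ is the maximum number of vertices of an induced tree in $G$?\\

The question was answered for constant $p$ in~\cite{KSZ}, and the range was then widened in~\cite{Oropeza} and~\cite{Hofstad}.

\begin{theorem}[Kamaldinov, Skorkin, Zhukovskii, 2021; Buitrago Oropeza, 2025; Hofstad, 2026]
There exists $f(n)$ such that a.a.s. $T(G(n,p))\in\{f(n),f(n)+1\}$ in each of the following cases: {\rm(i)} $p\in(0,1)$ is constant; {\rm(ii)} $n^{-\frac{e-2}{3e-2}+\varepsilon}\leq p=o(1)$ for a constant $\varepsilon>0$; {\rm(iii)} $n^{-1/2}\ln^{3/2}n\ll p\ll\ln^{-2}n$.
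\label{known}
\end{theorem}

Hofstad also proved that, for $1/n\ll p\ll n^{-1/2}$, the maximum is far from the point where the expected number of induced trees crosses 1. The concentration for such $p$ was left open. We find the exact threshold.

\begin{theorem}
Let $p=o(1)$ and $\liminf np>0$. The following are equivalent:
\begin{itemize}
\item $p\gg(\ln n/n)^{2/3}$;
\item there exists $f(n)$ such that a.a.s. $T(G(n,p))\in\{f(n),f(n)+1\}$;
\item there exist sets $I_n$ of bounded size such that a.a.s. $T(G(n,p))\in I_n$.
\end{itemize}
\label{th_threshold}
\end{theorem}

In Section~\ref{final}, we derive Theorem~\ref{th_threshold} from the three results below; for $p>n^{-1/10}$ we use Theorem~\ref{known}(ii). The first result, proved in Section~\ref{uniform}, shows that the concentration continues well below the threshold if the number of edges is fixed.

\begin{theorem}
Let $\varepsilon>0$ and $n^{5/4+\varepsilon}\leq m\leq n^{2-\varepsilon}$. There exists $f(n)$ such that a.a.s. $T(G(n,m))\in\{f(n),f(n)+1\}$.
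\label{th_uniform}
\end{theorem}

In Section~\ref{limit}, we track the dependence of these two points on $m$ and get the limit distribution in $G(n,p)$. Set
$$
\sigma=\frac{2\sqrt2\,\ln(np)}{np^{3/2}}.
$$

\begin{theorem}
Let $\varepsilon>0$ and $n^{-3/4+\varepsilon}\leq p\leq n^{-\varepsilon}$. There exists a real sequence $\kappa=(2\ln(np)+2+o(1))/p$ with the following properties. If $\sigma\to0$, then a.a.s. $\lfloor\kappa-1/3\rfloor\leq T(G(n,p))\leq\lfloor\kappa+1/3\rfloor$. If $\liminf\sigma>0$, then the total variation distance between $T(G(n,p))$ and $\lfloor\kappa+\sigma W\rfloor$, where $W$ is standard normal, tends to $0$.
\label{th_limit}
\end{theorem}

For $p\sim c(\ln n/n)^{2/3}$, we have $\sigma\to2\sqrt2/(3c^{3/2})$. For smaller $p$ in the range of the theorem, $(T-\kappa)/\sigma$ is asymptotically standard normal. Sparser graphs are treated in Section~\ref{sparse} by a different method.

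\begin{theorem}
If $1/n\ll p\ll(\ln n/n)^{2/3}$, then $\max_k\Pp(T(G(n,p))=k)\to0$.
\label{th_anti}
\end{theorem}

For $p\ll n^{-1/2}$, large induced trees come in big families of nearly equal sets, so we count larger sets, each containing a whole family. This idea and the passage through $G(n,m)$ were introduced for independent sets in~\cite{BH1,BH2}. Hofstad~\cite{Hofstad} proposed such clusters for trees and noted that even their first moment is difficult to compute. We define clusters by degree conditions and never compute this moment: we only compare its values by switchings. Our expression for the second moment through marginals of a randomly labelled graph also appears, for constant $p$, in the work of Akhmejanova and Kozhevnikov~\cite{AK}. For the independence number, the observation that the fluctuation of the number of edges destroys concentration below $(\ln n/n)^{2/3}$ is due to Sah and Sawhney (see~\cite{BH1}).\\

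{\it Remark 1}. The centre $\kappa$ is defined through an explicit finite sum. We have no closed formula for it.\\

{\it Remark 2}. We do not prove a limit law for $1/n\ll p\leq n^{-3/4}$, nor that the exponent $5/4$ in Theorem~\ref{th_uniform} is optimal.\\

Throughout the paper, $N={n\choose2}$, $q=1-p$, $d=np$ and $L=\ln d$. A {\it $k$-tree} is a set of $k$ vertices inducing a tree. By deleting leaves, $T(G)\geq k$ if and only if $G$ has a $k$-tree. Let $x_k$ be the expected number of $k$-trees in $G(n,p)$. If $d\to\infty$, $p\leq n^{-\Omega(1)}$ and $k=(2+o(1))L/p$, then
\begin{equation}
x_k={n\choose k}k^{k-2}p^{k-1}q^{{k\choose2}-k+1}=\exp\left[k\left(L+1-\frac{kp}{2}+o(1)\right)\right].
\label{xk}
\end{equation}
Any event is at most $N+1$ times as likely in $G(n,m)$ as in $G(n,m/N)$. For the inequalities of Harris, Janson and Azuma--Hoeffding, see~\cite{JLR}.

\section{Maximum induced trees in $G(n,m)$}
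\label{uniform}

Fix $\varepsilon\in(0,1/10)$. Let $n^{5/4+\varepsilon}\leq m\leq n^{2-\varepsilon}$, $G=G(n,m)$, $p=m/N$ and $k=(2+o(1))L/p$. Let $\theta=4\lfloor\ln n/\sqrt{\ln\ln n}\rfloor$, and let $\Delta$ be any integer within a factor 2 of $n^{\varepsilon/3}(1+n/d^2)$. The error terms below are controlled by
\begin{equation}
\frac{\Delta}{d^2}\leq\frac{\Delta^2}{n}\leq\Delta^3p^2=O(n^{-\varepsilon}),\qquad \frac{\Delta}{k}\leq\Delta p=O(n^{-\varepsilon/2}).
\label{errors}
\end{equation}
Note that $\theta=o(L)$ and $\theta\ln\theta\gg\ln n$. The first relation gives
$$
\Pp(\Bin(s,p)\leq\theta+1)=d^{-2s/k+o(1)}\quad\text{for }s\leq2k.
$$
In particular,
$$
\beta:=\Pp(\Bin(k-4\Delta,p)\leq\theta+1)=d^{-2+o(1)},\qquad n\beta\leq\Delta n^{-\varepsilon/4}.
$$
For a graph $F$ with $s$ vertices and $e(F)$ edges, set $\pi(F)=p^{e(F)}q^{{s\choose2}-e(F)}$.

\subsection{Patterns and clusters}

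A {\it pattern} (or a $k$-pattern) is a pair $(\Gamma,H)$, where $\Gamma$ is a graph on a set $K\subset[n]$ of size $s\in[k,k+\Delta]$ that has a $k$-tree $S$ such that
\begin{itemize}
\item all vertices of $K\setminus S$ have degree at most $\theta$ in $\Gamma$,
\item $H$ is the set of vertices of $S$ with degree more than $\theta/2$ in $\Gamma$.
\end{itemize}
We fix one such $S$ for each pattern. A pattern is {\it clean} if $H=\emptyset$, and then we identify it with $\Gamma$. Let $Y$ be the set of vertices of $K\setminus H$ of degree exactly $\theta$. Then $Y\subset K\setminus S$, $|Y|\leq\Delta$ and $k-1\leq e(\Gamma)\leq k+\theta\Delta$.

To break ties, give the vertices independent labels $\xi_v$, uniform on $(0,1)$ and independent of $G$. A vertex $v\notin K$ is a {\it violator} if either it has at most $\theta$ neighbours in $K$, or it has exactly $\theta+1$ neighbours in $K$ and one of them is a vertex $u\in Y$ with $\xi_u<\xi_v$. This event is decreasing in the edges between $v$ and $K$. The pattern is a {\it cluster} if $G[K]=\Gamma$ and there are no violators.

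Let $b(s,y)\leq\beta$ be the probability that a $p$-random subset of $[s]$ either has at most $\theta$ elements, or has exactly $\theta+1$ elements and meets $[y]$. Set
$$
\Lambda(s,y)=\frac{n-s}{y+1}\sum_{i=0}^yb(s,i)\leq n\beta,\qquad w(\Gamma,H)=\pi(\Gamma)e^{-\Lambda(s,|Y|)}.
$$
We call $w$ the {\it weight}. Changing $s$ or $y$ by 1 changes $b(s,y)$ by at most $p\beta$. Therefore,
\begin{equation}
|\Lambda(s,y)-\Lambda(s',y')|\leq2\Delta p\,(|s-s'|+|y-y'|).
\label{lipschitz}
\end{equation}
Let $\mu_k$ be the total weight of all clean $k$-patterns, and let
$$
\lambda=\frac{(pk^2/2-k)^2}{m}=O\left(\frac{L^4n}{d^3}\right)=o(\Delta),\qquad M_k=e^{-\lambda/2}\mu_k.
$$
We will prove that
\begin{equation}
(1-o(1))\frac{M_k}{1+M_k}\leq\Pp(T(G)\geq k)\leq(1+o(1))M_k.
\label{main}
\end{equation}

\subsection{Computing the expectation}

\begin{claim}
The following estimates hold uniformly over patterns.

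{\rm(a)} A pattern of weight $w$ is a cluster with probability $(1+o(1))e^{-\lambda/2}w$.

{\rm(b)} Suppose that clean patterns $\Gamma,\Gamma'$ have at most $\Delta$ common vertices and induce the same graph $F$ on them. Then both are clusters with probability at most $(1+o(1))e^{-2\lambda}w(\Gamma)w(\Gamma')/\pi(F)$.
\label{cl_prob}
\end{claim}

{\it Proof.} Set $r=1$ in (a) and $r=2$ in (b). Let $\mathcal E$ be the event that $G$ induces the given $r$ graphs on their vertex sets $K$ (and $K'$). It prescribes $Q$ pairs of vertices, $t$ of which are edges, where $pQ-t=r(pk^2/2-k)+O(\Delta L)$. By the de Moivre--Laplace theorem,
$$
\Pp(\mathcal E)=p^tq^{Q-t}\,\frac{\Pp(\Bin(N-Q,p)=m-t)}{\Pp(\Bin(N,p)=m)}=p^tq^{Q-t}e^{-r^2\lambda/2+o(1)}.
$$
Indeed, the errors $(kL)^3/m^2$, $\lambda(p+k^2/n^2)$ and $k\Delta L^2/m$ in the exponent are $o(1)$.

Given $\mathcal E$, the other $m'=m-t$ edges are chosen uniformly among $N'=N-Q$ pairs. Let $\Pp_0$ be the measure under which these pairs are edges independently with probability $p_0=m'/N'=p(1+O(L^2/d^2))$. The violators are determined by the labels and by $Q_1\leq4kn=o(N)$ of these pairs. For a configuration with $t_1$ edges on the $Q_1$ pairs, the ratio of its probability given $\mathcal E$ to its $\Pp_0$-probability is
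\begin{equation}
\frac{\Pp(\Bin(N'-Q_1,p_0)=m'-t_1)}{\Pp(\Bin(N',p_0)=m')}\leq1+o(1).
\label{transfer}
\end{equation}
This ratio equals $1+o(1)$ if $t_1-p_0Q_1=o(\sqrt m)$.\\

(a) Fix the labels and let $y_v=|\{u\in Y:\xi_u<\xi_v\}|$. Under $\Pp_0$, the vertices $v\notin K$ are violators independently, with probabilities $b(s,y_v)(1+O(L^3/d^2))$. By~(\ref{errors}), the $\Pp_0$-probability that there are no violators is $e^{-\Phi+o(1)}$, where $\Phi=\sum_{v\notin K}b(s,y_v)$. Conditionally on this event, the degrees of the vertices $v\notin K$ into $K$ are independent, with means $sp_0+O(\beta L)$ and variances $O(L)$. So $t_1-p_0Q_1=o(\sqrt m)$ with conditional probability $1-o(1)$. Therefore, given $\mathcal E$ and the labels, there are no violators with probability $e^{-\Phi+o(1)}$.

Now average over the labels. Each $y_v$ is uniform on $\{0,\ldots,|Y|\}$, so $\E\Phi=\Lambda(s,|Y|)$. Changing $\xi_u$ changes $\Phi$ by at most $np\beta$ if $u\in Y$, and by at most $\Delta p\beta$ otherwise. The squares of these bounds sum to $O(\Delta^3p^2)=o(1)$. Jensen's inequality and the exponential moment form of the Azuma--Hoeffding inequality give $\E e^{-\Phi}=e^{-\E\Phi+o(1)}$.\\

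(b) Define $\Phi'$ for $\Gamma'$ in the same way. The last argument applies to $\Phi+\Phi'$ as well. By~(\ref{transfer}), it suffices to fix the labels and to bound the $\Pp_0$-probability that there are no violators by $e^{-\Phi-\Phi'+o(1)}$. We adapt the proof of Janson's inequality from~\cite{BS}.

List the events `$v$ is a violator for $\Gamma$', $v\notin K$, and `$v$ is a violator for $\Gamma'$', $v\notin K'$, as $B_1,B_2,\ldots$. Prescribed non-edges only increase their probabilities, and at most $2\theta\Delta$ of the events involve a prescribed edge. Since $\theta\Delta\beta=o(1)$, we get $\sum_i\Pp_0(B_i)\geq\Phi+\Phi'-o(1)$.

Let $D_i$ be the set of non-prescribed pairs joining the vertex of $B_i$ to the corresponding set $K$ or $K'$. Every pair lies in at most two sets $D_i$, and $|D_j\setminus D_i|\geq k-2\Delta$ for $j\neq i$. Let $A_i$ be the event that no $B_j$ with $j<i$ occurs. Let $A_i'\subset A_i$ be the event that $A_i$ holds after all edges in $D_i$ are erased. It is independent of $B_i$. If $A_i\setminus A_i'$ occurs, then, for some $j<i$,
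\begin{itemize}
\item $D_i\cap D_j$ contains an edge,
\item $D_j\setminus D_i$ contains at most $\theta+1$ edges,
\item no $B_h$ with $h<i$, $h\neq j$, occurs.
\end{itemize}
The last two events do not depend on $D_i\cap D_j$. The second is decreasing and has probability at most $2\beta$. The third is increasing and, by Harris's inequality, has probability at most $\Pp_0(A_i)/(1-2\beta)$. Applying Harris's inequality again and summing over $j$, we get $\Pp_0(A_i\setminus A_i')\leq3\beta p_0|D_i|\Pp_0(A_i)$. Thus $\Pp_0(B_i\mid A_i)\geq(1-O(\beta L))\Pp_0(B_i)$. Since $n\beta^2L=o(1)$, the required bound follows by multiplying over $i$.$\quad\Box$

\begin{claim}
We have $|\ln M_k-\ln x_k|\leq\Delta$ and $M_{k+1}/M_k=d^{-1+o(1)}$.
\label{cl_ratio}
\end{claim}

{\it Proof.} Let $F$ have at least $k$ vertices. The sum of $\pi$ over all graphs obtained from $F$ by adding a vertex of $[n]$ with at most $\theta$ neighbours is at most $n\beta\pi(F)$. So the patterns in which $S$ induces a given tree $F$ have total weight at most $\pi(F)\sum_i(n\beta)^i/i!=e^{n\beta}\pi(F)$. By the Pr\"ufer code, all but a fraction $k/(\theta/2)!=o(1)$ of trees on $k$ given vertices are themselves clean patterns. Hence $\frac12e^{-n\beta}x_k\leq\mu_k\leq e^{n\beta}x_k$, which gives the first statement.

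Passing from $k$ to $k+1$ changes $\lambda$ by $O(\lambda/k)=o(1)$, so it remains to compare $\mu_{k+1}$ with $\mu_k$. In any pattern, at least $0.9k$ vertices of $S$ have degree at most $\theta/4$. Call them {\it light}. Attaching a new pendant vertex to a light vertex of a clean $k$-pattern gives a clean $(k+1)$-pattern. By~(\ref{lipschitz}), this multiplies the weight by $pd^{-2+o(1)}$. There are at least $nk/2$ ways to do it, and each result arises at most $2k$ times. So $\mu_{k+1}\geq d^{-1+o(1)}\mu_k$.

By the Pr\"ufer code and the Azuma--Hoeffding inequality, only a fraction $e^{-\Omega(k)}$ of trees on $k+1$ vertices have fewer than $k/10$ leaves. The clean $(k+1)$-patterns in which $S$ induces such a tree therefore have total weight at most $e^{n\beta-\Omega(k)}x_{k+1}=o(\mu_{k+1})$. In each other clean $(k+1)$-pattern, we can delete any of at least $k/10$ leaves of this tree and get a clean $k$-pattern. So $(1-o(1))\frac{k}{10}\mu_{k+1}\leq2n\beta\mu_k$, and $n\beta/k=d^{-1+o(1)}$.$\quad\Box$

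\begin{claim}
The total weight of the patterns that are not clean is $O(\mu_k/n)$.
\label{cl_clean}
\end{claim}

{\it Proof.} Consider a pattern $(\Gamma,H)$. Let $H_1$ consist of the vertices of $H$ with more than $\theta/4$ neighbours in $K\setminus S$, and $H_2$ of those with more than $\theta/4$ neighbours in $S$. Then $H=H_1\cup H_2$. Set $h_1=|H_1|\leq4\Delta$ and $h_2=|H_2|$. We modify $\Gamma$ in two steps.

First, delete all vertices of $K\setminus S$ that have a neighbour in $H_1$. Call the result $\Gamma_1$.

Second, if $h_2>0$, remove all $j\geq\theta h_2/8$ edges of the tree on $S$ that meet $H_2$. The tree falls into pieces $P_0,\ldots,P_j$, which we list in non-increasing order of the number of vertices that are light in $\Gamma$. For $i\geq1$, let $v_i\in P_i$ be the end of the first removed edge on the path from $P_i$ to $P_0$. Each removed edge corresponds to exactly one $i$. For $i=1,\ldots,j$, join $v_i$ to a light vertex of $P_0\cup\ldots\cup P_{i-1}$, choosing no vertex more than three times. Since $j+1\leq k$, step $i$ has at least $\frac{0.9ki}{j+1}-\frac i3\geq\frac{ki}{4j}$ choices. We get at least $(k/(4e))^j$ distinct graphs $\Gamma^*$. If $h_2=0$, set $\Gamma^*=\Gamma_1$.

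In each $\Gamma^*$, the set $S$ induces a tree and its vertices have degrees at most $\theta/2$. So $\Gamma^*$ is a clean pattern, and $\pi(\Gamma^*)=\pi(\Gamma_1)$. Divide the weight of $(\Gamma,H)$ equally among these $\Gamma^*$. Let us bound the weight received by a given $\Gamma^*$ from patterns with given $h_1,h_2$.

To recover $H_2$ and $\Gamma_1$, choose $H_2$, the $j$ new edges with their ends $v_i$ marked, and the old neighbour of each $v_i$. This neighbour lies in $H_2$ unless $v_i\in H_2$. This gives at most $n^{2h_2}{3k\choose j}h_2^j$ possibilities. So, for $h_2>0$, the second step contributes a factor of at most
$$
\sum_{j\geq\theta h_2/8}n^{2h_2}{3k\choose j}h_2^j\left(\frac{4e}{k}\right)^j\leq n^{2h_2}\sum_{j\geq\theta h_2/8}\left(\frac{96e^2}{\theta}\right)^j\leq n^{-h_2}.
$$

To recover $\Gamma$, choose $H_1$ and add the $i$ deleted vertices one by one. Each has at most $\theta$ neighbours, at least one of which is in $H_1$. Together they send at least $\theta h_1/4$ edges to $H_1$. Count each of these edges with an extra factor $z=1/(4\Delta p)\geq n^{\varepsilon/3}$. Summing over the ways to add one vertex then multiplies $\pi$ by at most $n\beta((1+zp)^{h_1}-1)\leq h_1/2$. The sizes of $Y$ in $(\Gamma,H)$ and $\Gamma^*$ differ by at most $(\theta+1)i$. So, by~(\ref{lipschitz}), the ratio of their factors $e^{-\Lambda}$ is at most $2^i$. The first step therefore contributes a factor of at most
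$$
n^{h_1}z^{-\theta h_1/4}\sum_{i\geq0}\frac{h_1^i}{i!}\leq n^{-h_1}.
$$
Thus $\Gamma^*$ receives at most $n^{-h_1-h_2}w(\Gamma^*)$. It remains to sum over $(h_1,h_2)\neq(0,0)$.$\quad\Box$

\subsection{Upper bound}

The probability that, for some $k$-tree $S$, at least $\Delta$ vertices outside $S$ have at most $\theta$ neighbours in $S$ is at most $(N+1)x_k(n\beta)^{\Delta}/\Delta!$. This is $o(M_k)$ by Claim~\ref{cl_ratio}. Suppose that this event fails and that $G$ has a $k$-tree $S$. Choose $K\supset S$ maximizing
$$
\Psi(K)=\sum_{v\in K}(\theta+\xi_v)-e(G[K]).
$$
Deleting a vertex of $K\setminus S$ does not increase $\Psi$, so all these vertices have at most $\theta$ neighbours in $K$. In particular, $|K|\leq k+\Delta$, and $G[K]$ together with $S$ defines a pattern. Adding a vertex does not increase $\Psi$, so every $v\notin K$ has at least $\theta+1$ neighbours in $K$. If $v$ has exactly $\theta+1$ of them and is adjacent to $u\in Y$, then replacing $u$ by $v$ changes $\Psi$ by $\xi_v-\xi_u$, so $\xi_v\leq\xi_u$. Thus the pattern is a cluster.

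By Claims~\ref{cl_prob}(a) and~\ref{cl_clean}, the expected number of clusters is $(1+o(1))M_k$. This proves the upper bound in~(\ref{main}).

\subsection{Lower bound}

Call a clean cluster {\it isolated} if it shares at most $0.995k$ vertices with every other clean cluster. Let $Z$ be the number of isolated clean clusters. Since $\Pp(Z>0)\geq(\E Z)^2/\E Z^2$, the lower bound in~(\ref{main}) follows from
\begin{equation}
\E Z(Z-1)\leq(1+o(1))M_k^2,\qquad \E Z=(1+o(1))M_k.
\label{moments}
\end{equation}

Let $\Gamma,\Gamma'$ be independent random clean patterns with distribution $w/\mu_k$, and let $K,K'$ be their vertex sets. Given their sizes, $K$ and $K'$ are uniformly distributed. Set $I=K\cap K'$, $\ell=|I|$ and
$$
R=\sum_{F}\frac{\Pp(\Gamma[I]=F\mid K,K')\,\Pp(\Gamma'[I]=F\mid K,K')}{\pi(F)},
$$
where the sum is over all graphs on $I$. We use Claim~\ref{cl_prob}(b) for $\ell\leq\Delta$, and we ignore the violators for $\ell>\Delta$. This gives
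\begin{equation}
\frac{\E Z(Z-1)}{M_k^2}\leq(1+o(1))e^{-\lambda}\,\E[R;\,\ell\leq\Delta]+n^2e^{2n\beta+\lambda}\,\E[R;\,\Delta<\ell\leq0.995k].
\label{second}
\end{equation}
When estimating $R$, we fix $K,K'$ and omit the conditioning. Let $i(F)$ be the number of components of $F$ that consist of a single edge, and let $\gamma=2(k+\theta\Delta)/(k-\Delta)^2$.

\begin{claim}
Let $F$ be a graph on $I$. If $\ell\leq0.995k$, then $\Pp(F\subset\Gamma)\leq(3p)^{e(F)}$. If $\ell\leq\Delta$, then $\Pp(F\subset\Gamma)\leq\gamma^{i(F)}(3p)^{e(F)-i(F)}$.
\label{cl_edges}
\end{claim}

{\it Proof.} The distribution of $\Gamma$ is invariant under permutations of $K$. So we may fix $\Gamma$ and map $I$ into $K$ by a uniformly random injection. Embed a forest $F_0$ one component at a time, parents before children. Each edge is mapped to an edge of $\Gamma$ with conditional probability at most $\theta/(k-\ell)\leq p$. If $\ell\leq\Delta$, then for a single-edge component this probability is at most $2e(\Gamma)/(k-\ell)^2\leq\gamma$.

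Now suppose that $F\subset\Gamma$. Let $F_0$ be the forest formed by the edges of $F$ inside $S$ and the single-edge components of $F$. Deleting the other edges of $F$ from $\Gamma$ gives a clean pattern $\Gamma^*\supset F_0$. By~(\ref{lipschitz}), $w(\Gamma)\leq(2p)^{e(F)-e(F_0)}w(\Gamma^*)$. Since $\Gamma=\Gamma^*\cup F$, we get
$$
\Pp(F\subset\Gamma)\leq\sum_{F_0}(2p)^{e(F)-e(F_0)}\Pp(F_0\subset\Gamma),
$$
where $F_0$ runs over the forests in $F$ that contain all single-edge components of $F$. Both bounds follow by the binomial theorem.$\quad\Box$

\subsubsection{Small $\ell$}

Let $\ell\leq\Delta$. Use the random injection again, and first embed the non-isolated vertices of $F$. The other $\ell'\geq\ell-2e(F)$ vertices are mapped to a uniformly random $\ell'$-set in a graph with $s'=k+O(\Delta)$ vertices, $e'=k+O(\theta\Delta)$ edges and maximum degree at most $\theta$. If $\Gamma[I]=F$, this set is independent.

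A binomial random subset of density $\rho=\max\{\ell'-L\sqrt\Delta,0\}/s'$ a.a.s. has at most $\ell'$ elements. So, by monotonicity, Janson's inequality and~(\ref{errors}), the $\ell'$-set is independent with probability at most
$$
(1+o(1))\exp(-e'\rho^2+e'\theta\rho^3)=\exp\left(-\frac{\ell'^2}{k}+o(1)\right)\leq\exp\left(-\frac{\ell^2}{k}+\frac{4\Delta e(F)}{k}+o(1)\right).
$$
Together with Claim~\ref{cl_edges}, this gives
$$
R\leq e^{p\ell^2/2-2\ell^2/k+o(1)}\sum_F\left(\frac{\gamma^2e^{8\Delta/k}}{p}\right)^{i(F)}(10p)^{e(F)-i(F)}.
$$
The summand is a product over the non-trivial components of $F$. So the logarithm of the sum is at most the sum over all possible components. Choosing a spanning tree in each component, we bound the latter by
$$
\frac{\ell^2}{2}\cdot\frac{\gamma^2e^{8\Delta/k}}{p}+\sum_{h=3}^{\ell}{\ell\choose h}h^{h-2}(10p)^{h-1}(1+10p)^{h^2/2}=\frac{2\ell^2}{k^2p}+O(\Delta^3p^2).
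$$
Therefore, $R\leq e^{a\ell^2+o(1)}$, where $a=\frac p2\left(1-\frac{2}{kp}\right)^2$.

Given $|K|$ and $|K'|$, the variable $\ell$ is hypergeometric with mean $\bar\ell=\frac{k^2}{n}(1+O(\Delta/k))\leq\Delta$. Since $ak^4/n^2=\lambda(1-1/n)$ and $\lambda\Delta/k=o(1)$, we have $a\bar\ell^2=\lambda+o(1)$. Moreover, $a\ell^2\leq a\bar\ell^2+p\Delta|\ell-\bar\ell|$. The standard bound $\E e^{x(\ell-\bar\ell)}\leq e^{x^2\bar\ell}$ for $|x|\leq1$ gives
$$
\E e^{p\Delta|\ell-\bar\ell|}\leq\left(\E e^{Lp\Delta|\ell-\bar\ell|}\right)^{1/L}\leq\left(2e^{L^2\Delta^3p^2}\right)^{1/L}=1+o(1).
$$
So the first term in~(\ref{second}) is at most $1+o(1)$.

\subsubsection{Medium $\ell$}

Let $\Delta<j\leq0.995k$ and $\ell=j$. Only graphs $F$ with at most $\theta j$ edges contribute to $R$. So Claim~\ref{cl_edges} gives $R\leq q^{-j^2/2}3^{\theta j}$. Also, $\Pp(\ell=j)\leq{k+\Delta\choose j}\left(\frac{k+\Delta}{n}\right)^j$. Hence
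$$
\E[R;\,\ell=j]\leq\left(\frac{k^2}{nj}\,d^{j/k}\,n^{o(1)}\right)^j.
$$
The function $\frac{k^2}{nj}d^{j/k}$ is log-convex in $j$. It is at most $n^{-\varepsilon/3+o(1)}$ at $j=\Delta$ and equals $d^{-0.005+o(1)}$ at $j=0.995k$. So the second term in~(\ref{second}) is at most $n^3e^{\Delta}n^{-\Omega(\Delta)}=o(1)$. This proves the first part of~(\ref{moments}).

\subsubsection{Large $\ell$}

To prove the second part, fix a clean pattern $\Gamma$ on $K$, with its tree $S$, and condition on it being a cluster. By Claim~\ref{cl_prob}(a), it suffices to show that it is isolated with probability $1-o(1)$, uniformly in $\Gamma$.

Suppose that another clean cluster has vertex set $K'$ with $|K\cap K'|>0.995k$. Set $A=K\setminus K'$ and $B=K'\setminus K$. Then $|A|\leq k/100$, the sizes of $A$ and $B$ differ by at most $\Delta$, and every vertex of $B$ has at most $\theta$ neighbours in $K\setminus A$. We show that this forces an unlikely configuration of edges between $K$ and its complement. By~(\ref{transfer}) and the proof of Claim~\ref{cl_prob}(a), we may estimate its probability under $\Pp_0$, conditioned on the labels and on the absence of violators. Under this measure the neighbourhoods in $K$ of the vertices outside $K$ are independent, and the conditioning increases the probability of each neighbourhood by a factor of at most 2.

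If $|A|\geq1/p$, then $|B|\geq j:=\lceil1/(2p)\rceil$. There are at most $e^{0.06k}$ choices of $A$. So this case has probability at most
$$
e^{0.06k}{n\choose j}\left(d^{-1.98+o(1)}\right)^j\leq e^{0.06k-(0.245+o(1))k}=o(1).
$$

Let $|A|<1/p$. Every vertex of $B$ has more than $\theta$ neighbours in $K$ and at most $\theta$ in $K'$, so it has a neighbour in $A$. Similarly, every vertex of $A$ has a neighbour in $B$. Consider a component of the bipartite graph between $A$ and $B$, with parts $A_0,B_0$ and with $h\leq3/p$ vertices.

This component is not a single edge $uv$. Indeed, otherwise both $u$ and $v$ have exactly $\theta$ neighbours in $K\cap K'$. Each of them then lies in the set $Y$ of its own cluster and has exactly $\theta+1$ neighbours in the other cluster. The one with the larger label is a violator, a contradiction. Thus $h\geq3$.

Set $t_1=|A_0\cap S|$, $t_2=|A_0\setminus S|$, $t_3=|B_0|$ and $r=t_2+t_3$. Since $\Gamma$ is clean, every vertex of $A_0\cap S$ has more than $\theta/2$ neighbours in $B_0$. In particular, $r\geq3$ in all cases. If $t_1\geq r$, then the component has at least $\theta h/4$ edges. The probability that such a subgraph exists is at most
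$$
\sum_{3\leq h\leq3/p}(2n)^h\left(\frac{ehp_0}{\theta}\right)^{\theta h/4}\leq\sum_{h\geq3}\left(2n\left(\frac9\theta\right)^{\theta/4}\right)^h=o(1).
$$
If $t_1<r$, choose a spanning tree of the component. Each vertex of $B_0$ has at most $\theta$ neighbours in $K\setminus A_0$. Under $\Pp_0$, this event has probability $d^{-2+o(1)}\leq\Delta/(2n)$ and is independent of the edges of the spanning tree. So, for an absolute constant $C$, this case has probability at most
$$
\sum_{\substack{t_1,t_2,t_3:\\ t_1<r,\ r\geq3}}\frac{k^{t_1}\Delta^{t_2}\Delta^{t_3}}{t_1!\,t_2!\,t_3!}\,h^{h-2}p_0^{h-1}\leq\frac1p\sum_{r\geq3}(CL\Delta p)^r=O(L^3\Delta^3p^2)=o(1).
$$
This proves~(\ref{moments}), and hence~(\ref{main}).

\subsection{The two points}

Interpolate $\ln M_k$ linearly between the integers $k\in[2L/p,(2L+4)/p]$. By Claim~\ref{cl_ratio} and~(\ref{xk}), this function has slopes $-(1+o(1))L$ and a unique zero $\kappa(m)=(2L+2+o(1))/p$. For a constant $\delta>0$, we have $M_{\lfloor\kappa(m)-\delta\rfloor}\to\infty$ and $M_{\lfloor\kappa(m)+\delta\rfloor+1}\to0$. By~(\ref{main}), a.a.s.
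\begin{equation}
\lfloor\kappa(m)-\delta\rfloor\leq T(G(n,m))\leq\lfloor\kappa(m)+\delta\rfloor.
\label{two_points}
\end{equation}
Taking $\delta=1/3$ proves Theorem~\ref{th_uniform}. Since the sequence $m(n)$ was arbitrary, all these estimates are uniform in $m$.

\section{The limit distribution in $G(n,p)$}
\label{limit}

Let $p$ be as in Theorem~\ref{th_limit}. Apply Section~\ref{uniform}, with a smaller $\varepsilon$, to all $m$ such that $|m-Np|\leq2L\sqrt{Np}$, using the same $\Delta$ for all of them. Then the family of clean $k$-patterns does not depend on $m$.

Regard the weight of a pattern and $\lambda$ as functions of the real variable $x=m/N$. Each $b(s,y)$ is a sum of terms $x^j(1-x)^{s-j}$ with $j\leq\theta+1$, so $\partial\Lambda/\partial x=O(\Delta L/p)$. Also, $\partial\lambda/\partial x=O(\lambda/p)$. Therefore, uniformly over patterns,
$$
\frac{\partial}{\partial x}\ln\left(e^{-\lambda/2}w\right)=\frac{e(\Gamma)}{x}-\frac{{s\choose2}-e(\Gamma)}{1-x}+O\left(\frac{\Delta L}{p}\right)=-(1+o(1))\frac{k^2}{2}.
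$$
So increasing $m$ by 1 decreases $\ln M_k$ by $(1+o(1))k^2/n^2=(4+o(1))L^2/d^2$. Since the slopes of $\ln M_k$ in $k$ are $-(1+o(1))L$,
\begin{equation}
\kappa(m+1)-\kappa(m)=-(4+o(1))\frac{L}{d^2}=-(1+o(1))\frac{\sigma}{\sqrt{Np}}.
\label{slope}
\end{equation}

Extend $\kappa(\cdot)$ linearly between integers and set $\kappa=\kappa(Np)$. Let $\mathbf m$ be the number of edges of $G(n,p)$. A.a.s. it belongs to the above range, and, given $\mathbf m=m$, the graph is distributed as $G(n,m)$. If $\sigma\to0$, then $\kappa(\mathbf m)-\kappa\to0$ in probability by~(\ref{slope}). The first statement of Theorem~\ref{th_limit} then follows from~(\ref{two_points}).

Let $\liminf\sigma>0$, and let $U$ be an independent uniform variable on $[0,1]$. By the de Moivre--Laplace theorem, the density of $(\mathbf m+U-Np)/\sqrt{Np}$ converges to the standard normal density uniformly on compact sets. By~(\ref{slope}), the same is true for $(\kappa(\mathbf m+U)-\kappa)/\sigma$. So the total variation distance between $\kappa(\mathbf m+U)$ and $\kappa+\sigma W$ tends to 0. In particular, $\kappa(\mathbf m+U)$ is within $2\delta$ of an integer with probability $O(\delta)+o(1)$. Since $\kappa(\mathbf m+U)=\kappa(\mathbf m)+o(1)$ and $\delta$ in~(\ref{two_points}) is arbitrary, a.a.s. $T(G(n,p))=\lfloor\kappa(\mathbf m+U)\rfloor$. Theorem~\ref{th_limit} follows.

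\section{Maximum induced trees below the threshold}
\label{sparse}

Here we prove Theorem~\ref{th_anti}. Under its assumptions, $d\to\infty$ and $\sigma\to\infty$. Dragani\'c, Glock and Krivelevich~\cite{DGK} proved that, for $1/n\ll p=o(1)$, a.a.s. $G(n,p)$ has an induced cycle of length $(2+o(1))L/p$. Together with~(\ref{xk}), this gives that a.a.s. $T=(2+o(1))L/p$. So it suffices to show that $\Pp(T=k)\to0$ for every sequence $k=(2+o(1))L/p$. Note that $k\geq\sqrt n$.

Fix $\eta\in(0,10^{-3})$ and then a small enough $\delta\in(0,\eta)$. Call two $k$-sets {\it far} if they have at most $\delta k$ common vertices, and {\it close} if they have at least $(1-\delta)k$. For each graph $G$, fix a maximal family $\mathcal S(G)$ of pairwise far $k$-trees, and let $\nu(G)=|\mathcal S(G)|$. We will show that, in $G(n,p)$,
\begin{equation}
\Pp(1\leq\nu\leq d^3)=O(\sqrt\eta)+o(1),\qquad \Pp(\nu>d^3,\ T=k)=o(1),
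\label{goal}
\end{equation}
with an absolute implied constant. Since $T=k$ implies $\nu\geq1$ and $\eta$ is arbitrary, this proves the theorem.

\subsection{Close trees}

Call a graph {\it good} if it has the following properties.
\begin{enumerate}
\item Any two $k$-sets, each spanning at most $k$ edges, are far or close.
\item For every $k$-set spanning at most $k$ edges, at most $\delta k$ other vertices have at most $L/10$ neighbours in it.
\item Every set of $h\leq10\delta k$ vertices spans at most $\eta Lh$ edges.
\end{enumerate}
Property 1 is the overlap gap known for independent sets~\cite{CE,GS}.

\begin{claim}
For $m=(1+o(1))Np$, the graph $G(n,m)$ is good with probability $1-n^{-\omega(1)}$.
\label{cl_good}
\end{claim}

{\it Proof.} It suffices to consider $G(n,m/N)$. A set of $Q=\Theta(k^2)$ pairs contains at most $2k$ edges with probability $e^{-(1+o(1))pQ}$. So the expected number of pairs of sets as in property 1 with $xk$ common vertices, $\delta\leq x\leq1-\delta$, is at most
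$$
d^{(2-x+o(1))k}d^{-(2-x^2)k}=d^{-(x(1-x)+o(1))k}.
$$
The expected number of $k$-sets spanning at most $k$ edges is $d^{o(k)}$, and $\Pp(\Bin(k,m/N)\leq L/10)\leq d^{-3/2}$. So property 2 fails with probability at most $d^{-(\delta/2+o(1))k}$. Property 3 fails for a given $h=xk$ with probability at most
$$
\left(\frac dx\left(\frac{3x}{\eta}\right)^{\eta L}\right)^h\leq x^{\eta Lh/3}\leq k^{-\eta L/3},
$$
provided that $\delta$ is small enough in terms of $\eta$. The claim follows by the union bound.$\quad\Box$\\

For a $k$-tree $S$ of a good graph $G$, define a set $D_G(S)$ as follows (similar constructions are used to find frozen variables in random formulas~\cite{AR}). Start from the vertices outside $S$ with at most $L/10$ neighbours in $S$ and the vertices of $S$ with more than $L/100$ neighbours in $S$. There are at most $2\delta k$ of them. Then, while possible, add a vertex that has more than $L/100$ neighbours in the current set. By property 3, the set cannot double in size, so $|D_G(S)|\leq4\delta k$. Split $S$ into $\lceil1/\delta\rceil$ nearly equal parts and apply property 3 to the union of each part with $D_G(S)$. This gives
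\begin{equation}
e(G[S\cup D_G(S)])\leq8\eta kL.
\label{few_edges}
\end{equation}

\begin{claim}
Let $G$ and $G^+$ be good graphs, where $G^+$ is obtained from $G$ by adding one edge. Let $S$ and $S'$ be close $k$-trees of $G$ and $G^+$ respectively. Then $S\triangle S'\subset D_G(S)\cup D_{G^+}(S')$.
\label{cl_frozen}
\end{claim}

{\it Proof.} Let $V_0=(S\triangle S')\setminus(D_G(S)\cup D_{G^+}(S'))$. In $G^+$, a vertex of $V_0\cap S$ has more than $L/10$ neighbours in $S'$. It has at most $L/100+1$ neighbours in each of $S$, $D_G(S)$ and $D_{G^+}(S')$. So it has at least $L/20$ neighbours in $V_0$. The same holds for the vertices of $V_0\cap S'$. Since $|V_0|\leq2\delta k$, property 3 implies that $V_0=\emptyset$.$\quad\Box$

\subsection{Small $\nu$}

Set $\varphi(x)=\ln(1+\min\{x,d^3\})\in[0,4L]$. We show that adding a random edge decreases $\E\varphi(\nu)$ at a rate proportional to $\Pp(1\leq\nu\leq d^3)$, up to a small error.

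Let $|m-Np|\leq\sqrt{Np/\eta}$, so that $kL/m=(1+o(1))k^2/n^2$. Let $G=G(n,m)$, and let $G^+$ be obtained by adding a uniformly random non-edge $g$. Then $G^+$ is distributed as $G(n,m+1)$ and, given $G^+$, the pair $g$ is a uniformly random edge of it. Write $\nu=\nu(G)$ and $\nu^+=\nu(G^+)$. Assume that both graphs are good; by Claim~\ref{cl_good}, this changes the expectations below by $n^{-\omega(1)}$. Let
\begin{itemize}
\item $X_1$ be the number of $S\in\mathcal S(G)$ with $g\subset S\setminus D_G(S)$,
\item $X_2$ be the number of $S'\in\mathcal S(G^+)$ with $g\subset S'$,
\item $X_3\geq X_2$ be the number of $S'\in\mathcal S(G^+)$ with $g\subset S'\cup D_{G^+}(S')$.
\end{itemize}
A set $S'\in\mathcal S(G^+)$ not counted by $X_2$ is a $k$-tree of $G$. By maximality and property 1, it is close to some $S\in\mathcal S(G)$, and distinct sets $S'$ give distinct sets $S$. If $S'$ is not counted by $X_3$, then, by Claim~\ref{cl_frozen}, $S$ is not counted by $X_1$. Hence
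$$
\nu_0:=\nu^+-X_2\leq\nu,\qquad \nu^+-X_3\leq\nu-X_1.
$$
So always $\varphi(\nu)\geq\varphi(\nu_0)$. If $1\leq\nu\leq d^3$, then (with $0/0=0$)
\begin{equation}
\varphi(\nu)-\varphi(\nu_0)\geq\frac{\nu-\nu_0}{2\nu}\geq\frac{\max\{X_1-X_3,0\}}{2\nu}\geq\frac{X_1}{2\nu}-\frac{X_3}{\nu^+}.
\label{death}
\end{equation}
The last inequality is clear if $\nu^+\leq2\nu$. Otherwise, $X_3\geq\nu^+-\nu>\nu^+/2$ and its right side is negative. Also,
\begin{equation}
\varphi(\nu^+)-\varphi(\nu_0)\leq\frac{2X_2}{\nu^+}+4L\cdot\mathbf 1\left[X_2>\frac{\nu^++1}{2}\right].
\label{birth}
\end{equation}

Given a good $G$ with $\nu\geq1$, the mean of $X_1/\nu$ is at least $0.9k^2/n^2$. Given a good $G^+$, the mean of $X_2/\nu^+$ is at most $k/m$, and the mean of $X_3/\nu^+$ is at most $8\eta kL/m$ by~(\ref{few_edges}). Two far $k$-trees have at most $\delta k$ common edges, so the conditional mean of $X_2(X_2-1)$ is at most $\nu^+(\nu^+-1)\delta k/m$. The event in~(\ref{birth}) implies that $X_2(X_2-1)\geq\nu^+(\nu^+-1)/4>0$, so it has probability at most $4\delta k/m$. Combining these bounds with~(\ref{death}) and~(\ref{birth}), we get
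$$
\E\varphi(\nu)-\E\varphi(\nu^+)\geq\frac{k^2}{n^2}\left(0.4\,\Pp(1\leq\nu(G(n,m))\leq d^3)-25\eta\right).
$$

Sum this inequality over $m$. The left sides add up to at most $4L$. The number of edges of $G(n,p)$ takes each value with probability at most $(Np)^{-1/2}$, and it is outside our range of $m$ with probability at most $\eta$. Therefore, in $G(n,p)$,
$$
\Pp(1\leq\nu\leq d^3)=O\left(\frac{Ln^2}{k^2\sqrt{Np}}+\sqrt\eta\right)=O\left(\frac1\sigma+\sqrt\eta\right).
$$
This is the first part of~(\ref{goal}).

\subsection{Large $\nu$}

Let $G=G(n,p)$, and let $V_1$ be an independent uniformly random set of $r=\lceil\sqrt d\,\rceil$ vertices. Let $\mathcal F$ be the event that $G-V_1$ has at least $d^3/2$ pairwise far $k$-trees. A given $k$-set meets $V_1$ with probability at most $rk/n=o(1)$. So, by Markov's inequality, the probability that $\nu>d^3$ and $\mathcal F$ fails is $o(1)$.

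Expose $V_1$ and $G-V_1$. If $\mathcal F$ holds, fix such a family of trees. A vertex of $V_1$ has exactly one neighbour in a given tree with probability $kpq^{k-1}=d^{-2+o(1)}$. It has exactly one neighbour in each of two given trees with probability at most $(kp+k^2p^2)q^{(2-\delta)k-2}=d^{-4+2\delta+o(1)}$. By the second moment method, it extends one of the trees to a $(k+1)$-tree with probability at least $d^{-2\delta-o(1)}\geq d^{-1/4}$. These events are independent for distinct vertices of $V_1$. So $\Pp(\mathcal F,\ T=k)\leq e^{-d^{1/4}}=o(1)$. This proves~(\ref{goal}) and Theorem~\ref{th_anti}.

\subsection{Proof of Theorem~\ref{th_threshold}}
\label{final}

Let $p\gg(\ln n/n)^{2/3}$, so that $\sigma\to0$. The 2-point concentration follows from Theorem~\ref{th_limit} for those $n$ for which $p\leq n^{-1/10}$. For the other $n$, it follows from Theorem~\ref{known}(ii), since $\frac{e-2}{3e-2}>\frac1{10}$.

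It remains to show that, if $p\gg(\ln n/n)^{2/3}$ fails, then $T$ is not concentrated in a set of bounded size. Passing to a subsequence, we may assume that $p=\Theta((\ln n/n)^{2/3})$, or $1/n\ll p\ll(\ln n/n)^{2/3}$, or $p=\Theta(1/n)$. In the first case, $\sigma=\Theta(1)$ and Theorem~\ref{th_limit} applies. In the second case, Theorem~\ref{th_anti} applies.

Let $p=\Theta(1/n)$. For some constant $c>0$, a.a.s. $G(n,p)$ has at least $cn+1$ isolated vertices. Take any such graph $G$ with $T(G)=j$, fix a $j$-tree $S$, and join an isolated vertex $v\notin S$ to a vertex of $S$. There are at least $cnj$ ways to do this. The new graph $G'$ has $T(G')=j+1$ and is $p/q$ times as likely as $G$. The vertex $v$ has degree 1 and lies in every $(j+1)$-tree of $G'$, so each $G'$ arises at most $j+1$ times. Therefore, uniformly in $j\geq1$,
$$
\Pp(T=j+1)\geq\frac{cnp}{2}\,\bigl(\Pp(T=j)-o(1)\bigr).
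$$
Suppose that a.a.s. $T\in I_n$, where $|I_n|\leq C$ for an integer $C$. Then some value $j$ has probability at least $1/(2C)$. So each of the $C+1$ values $j,\ldots,j+C$ has probability bounded away from 0. One of them is outside $I_n$, a contradiction.

\begin{thebibliography}{99}

\bibitem{BE} Bollob\'as B., Erd\H{o}s P., {\em Cliques in random graphs}, Math. Proc. Camb. Phil. Soc. {\bf 80} (1976), 419--427.

\bibitem{Matula} Matula D., {\em The largest clique size in a random graph}, Tech. Rep., Dept. Comp. Sci., Southern Methodist University, Dallas, 1976.

\bibitem{BH1} Bohman T., Hofstad J., {\em Two-point concentration of the independence number of the random graph}, Forum of Mathematics, Sigma {\bf 12} (2024), e24.

\bibitem{BH2} Bohman T., Hofstad J., {\em A note on two-point concentration of the independence number of $G_{n,m}$}, preprint, 2024.

\bibitem{KSZ} Kamaldinov D., Skorkin A., Zhukovskii M., {\em Maximum sparse induced subgraphs of the binomial random graph with given number of edges}, Discrete Mathematics {\bf 344}:2 (2021), 112205; arXiv:1910.09044.

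\bibitem{Oropeza} Buitrago Oropeza J.C., {\em Concentration of the maximum size of an induced subtree in moderately sparse random graphs}, 2025, arXiv:2506.02801.

\bibitem{Hofstad} Hofstad J., {\em Concentration of the largest induced tree size of $G_{n,p}$ around the standard expectation threshold}, 2026, arXiv:2603.03076.

\bibitem{AK} Akhmejanova M., Kozhevnikov V., {\em Two-point concentration for graph classes admitting sparse vertex deletion}, 2026, arXiv:2611.00437.

\bibitem{JLR} Janson S., \L uczak T., Ruci\'nski A., {\em Random Graphs}, Wiley, New York, 2000.

\bibitem{BS} Boppana R., Spencer J., {\em A useful elementary correlation inequality}, J. Combin. Theory Ser. A {\bf 50} (1989), 305--307.

\bibitem{DGK} Dragani\'c N., Glock S., Krivelevich M., {\em The largest hole in sparse random graphs}, Random Structures \& Algorithms {\bf 61}:4 (2022), 666--677.

\bibitem{CE} Coja-Oghlan A., Efthymiou C., {\em On independent sets in random graphs}, Random Structures \& Algorithms {\bf 47} (2015), 436--486.

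\bibitem{GS} Gamarnik D., Sudan M., {\em Limits of local algorithms over sparse random graphs}, Annals of Probability {\bf 45} (2017), 2353--2376.

\bibitem{AR} Achlioptas D., Ricci-Tersenghi F., {\em Random formulas have frozen variables}, SIAM J. Comput. {\bf 39} (2009), 260--280.

\end{thebibliography}
\end{document}
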